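\documentclass[prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\bp{{\bf p}}\def\bk{{\bf k}}\def\bq{{\bf q}}\def\bb{{\bf b}}
\def\bx{{\bf x}}\def\bu{{\bf u}}\def\br{{\bf r}}\def\Tr{{\rm Tr}\,}

\begin{document}

\title{\bf A long-range ridge in prompt double $J/\psi$ production in proton-proton collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the azimuthal correlation of two prompt $J/\psi$ mesons far apart in rapidity, within non-relativistic QCD (NRQCD). An earlier numerical study found no ridge up to order $\alpha_s^6$, and double parton scattering is usually taken to be flat in azimuth. We show that a ridge can appear already at order $\alpha_s^4$. For double parton scattering from Gaussian color sources, we prove that every transverse-momentum bin has a strict near-side maximum. This holds for arbitrary unintegrated gluon densities, quark mass and non-negative long-distance matrix elements. We bound the height of the ridge from below at finite proton size, and show that it survives in the total cross-section above a finite gluon density. For single parton scattering in the $k_T$-factorization we obtain sharp criteria for a near-side maximum at low transverse momentum. With collinear initial gluons, we exclude a ridge in the leading-order gluon-exchange channels to all orders of the leading-logarithmic BFKL series.
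\end{abstract}

\maketitle

\section{Introduction}

In NRQCD factorization \cite{nrqcd}, a quarkonium cross-section is a sum of perturbative coefficients multiplied by long-distance matrix elements (LDMEs), one for each color-singlet or color-octet state of the quark pair. Prompt double $J/\psi$ production involves the LDMEs twice. It also receives contributions from both single and double parton scattering (SPS and DPS).

Baranov and Rezaeian \cite{BR} compared the leading-order (LO) $k_T$-factorized cross-section with LHC data. Like He and Kniehl \cite{HK} in the collinear approach, they found a large deficit with respect to CMS. Later work added Reggeized initial gluons and BFKL resummation \cite{HKNS}, loop-induced terms \cite{LSYZ}, next-to-leading-order singlet corrections \cite{HJK1}, and all $\mathcal O(\alpha_s^5)$ channels at large pair transverse momentum \cite{HJK2}. These advances concern mainly rates and spectra.

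Ref.\,\cite{BR} also asked whether $J/\psi$ pairs show a ridge, that is, a near-side maximum in the azimuthal difference which persists at large rapidity separation $\Delta y$. For one gluon density and one LDME set, none was found up to order $\alpha_s^6$. The authors expected DPS to leave the near side flat, and left its role and that of high gluon densities open. Uncorrelated DPS remains the working assumption when SPS and DPS are separated in data \cite{ATLAS,LHCb}, including the data used in a recent fit of the transverse-momentum-dependent gluon distribution \cite{Boer}.

For gluon pairs, a ridge is known to arise from fluctuating color sources \cite{DGMV}, through Bose enhancement \cite{Bose} and Hanbury Brown--Twiss (HBT) interference \cite{KW}. Kovner and Lublinsky \cite{KL} traced it to positivity and to an event-by-event symmetry $\bp\to-\bp$, and we borrow their argument. HBT terms in DPS were found for photons and quarks in Ref.\,\cite{KR}. Cross-sections for two quark-antiquark pairs were derived in Ref.\,\cite{MSW}. On the SPS side, gluon exchange between two $\chi_c$ mesons was studied in Ref.\,\cite{CSS}. The opposite response of scalar and pseudoscalar quarkonia to linearly polarized gluons is known from Ref.\,\cite{BP}. To our knowledge, no ridge has been established for $J/\psi$ pairs, and the criteria and bounds below are new.

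Section II sets up the cross-section at large $\Delta y$. Section III treats SPS, DPS and their sum, in that order. Section IV gives the conclusions and the limitations.

\section{Theoretical formalism}

We work at LO in the quark velocity, with non-negative LDMEs. All charmonia have mass $M=2m_c$, and the $J/\psi$ inherits the momentum of the $c\bar c$ pair. Bold symbols are transverse vectors. The protons $A$ and $B$ have isotropic unintegrated gluon densities (UGDs) $F_{A,B}$, normalized so that $\int d^2k\,F$ gives $xg$. Their evolution between the two rapidities is of higher order and is left out unless stated. Except in the collinear limit, we assume that $F$ is continuous and $0\le F\le{\rm const}/(1+k^2)$.

At order $\alpha_s^2$ the single-inclusive cross-section is
\begin{equation}\label{single}
n(\bp)\equiv\frac{d\sigma}{dy\,d^2p}=\int d^2k\,F_A(k)F_B(q)\,H(\bk,\bq),\qquad \bq=\bp-\bk .
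\end{equation}
Here $H=\pi\overline{|\mathcal M|^2}/(M^2+p^2)^2$ is summed over $g^*g^*\to{}^1S_0^{[8]},{}^3S_1^{[8]},{}^3P_J^{[8]},{}^3P_J^{[1]}$, weighted with LDMEs and branching fractions. The squared amplitudes are given in Eqs.\,(27) and (28) of Ref.\,\cite{KVS}. They have the form
\begin{equation}\label{H}
H=H_0(\bk,\bq)+h(\bk,\bq)\sin^2\psi ,
\end{equation}
where $\psi$ is the angle between $\bk$ and $\bq$. The functions $H_0$ and $h$ are rational in $k^2$, $q^2$ and $\bk\cdot\bq$, and their denominators are powers of $M^2+k^2+q^2$ and $M^2+p^2$. They are bounded, together with their derivatives. At $\bk=\bq=0$, in units of $5\pi^3\alpha_s^2/(12M^5)$,
\begin{equation}\label{H0h}
H_0=10\,O_P+\tfrac{8}{15}(6b_0+4b_2)O_\chi,\qquad h=2O_S-6O_P-\tfrac{16}{5}b_0O_\chi .
\end{equation}
We have set $O_S=\langle O(^1S_0^{[8]})\rangle$ and $O_P=\langle O(^3P_0^{[8]})\rangle/m_c^2$, both including $\psi'$ feed-down. Further, $O_\chi=\langle O^{\chi_{c0}}(^3P_0^{[1]})\rangle/m_c^2$ and $b_J={\rm Br}(\chi_{cJ}\to J/\psi\gamma)$. In the \emph{heavy-quark limit}, where $M$ is much larger than all transverse momenta, $H_0$ and $h$ are these constants. We use this limit only where we say so.

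For two mesons with $y_1>y_2$ we keep the leading power in $e^{-\Delta y}$, which removes all diagrams with quark exchange across the rapidity interval. Two amplitudes remain at order $g^4$. Either the two fusion vertices are joined by a gluon (SPS), or each takes one gluon from each proton (DPS). Their interference contains three fields of each proton and vanishes for Gaussian sources. Thus at order $\alpha_s^4$
\begin{equation}
\frac{d\sigma}{dy_1d^2p_1\,dy_2d^2p_2}=S(\bp_1,\bp_2)+D(\bp_1,\bp_2),
\end{equation}
and neither term falls with $\Delta y$. Let $\phi$ be the angle between $\bp_1$ and $\bp_2$. We say that a distribution $C(\phi)$ has a \emph{ridge} if $C(0)>C(\phi_0)$ for some $0<\phi_0\le\pi/2$. Since $C$ is even and continuous, it then has a local maximum on the near side.

The SPS term has the Regge-factorized form \cite{HKNS}
\begin{equation}\label{S}
S=\kappa\int d^2q\,\Phi_A(\bp_1,\bq)\,\Phi_B(\bp_2,-\bq),\qquad
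\Phi(\bp,\bq)=F(|\bp-\bq|)\,H(\bp-\bq,\bq).
\end{equation}
To fix $\kappa$, write a gluon-exchange cross-section as $\int d^2q\,J_AJ_B/q^4$. A quark has $J=2\alpha_sC_F/\sqrt{N_c^2-1}$, and its UGD is $\alpha_sC_F/(\pi^2q^2)$. Replacing one vertex by a quark must give back Eq.\,(\ref{single}). Hence $J=\sqrt{N_c^2-1}\,q^2\Phi/(2\pi^2)$ and $\kappa=(N_c^2-1)/(4\pi^4)=2/\pi^4$.

The DPS term requires the joint distribution of two gluons in a proton. We use Gaussian color sources \cite{MV} with the profile $T(\bx)=e^{-\bx^2/2R^2}/(2\pi R^2)$. Let $\eta^a_A$ and $\eta^a_B$ be independent real white noises, and define
\begin{equation}
\xi_A^a(\bk)=\int d^2x\,e^{-i\bk\cdot\bx}\sqrt{T(\bx)}\,\eta_A^a(\bx).
\end{equation}
The field $\xi_B$ is defined with $T(\bx-\bb)$, where $\bb$ is the impact parameter. For fixed sources, the lowest-order amplitude is the $k_T$-factorized one \cite{GV}:
\begin{equation}\label{amp}
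A_r^c(\bp)=\int\frac{d^2k}{2\pi}\,C_r^{aec}\,v_r(\bk,\bp-\bk)\,\xi_A^a(\bk)\,\xi_B^e(\bp-\bk),
\qquad \sum_rv_r^2=F_AF_BH .
\end{equation}
The label $r$ runs over channels and polarizations. The color tensor is proportional to $d^{aec}$ for $^1S_0^{[8]}$ and $^3P_J^{[8]}$, to $f^{aec}$ for $^3S_1^{[8]}$, and to $\delta^{ae}$ for $^3P_J^{[1]}$. It is normalized to $\sum C^2=1$.

No propagator in these tree amplitudes can go on shell. With linear polarization vectors that rotate with $\bp$, the $v_r$ can therefore be taken real and invariant under rotations of the plane. For fixed sources the two scatterings are independent \cite{GLV}, so
\begin{equation}\label{D}
D=\int d^2b\,\big\langle N(\bp_1)N(\bp_2)\big\rangle,\qquad N(\bp)=\sum_{r,c}|A_r^c(\bp)|^2 .
\end{equation}
In position space, $A_r^c=C_r^{aec}\int d^2x\,d^2x'\,m_r(\bx,\bx')\,\eta^a_A(\bx)\eta^e_B(\bx')$, with
\begin{align}
m_r&=\sqrt{T(\bx)T(\bx'-\bb)}\;e^{-i\bp\cdot(\bx+\bx')/2}\,\omega_{r,\bp}(\bx-\bx'),\label{m}\\
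\omega_{r,\bp}(\bu)&=\int\frac{d^2r}{2\pi}\,e^{-i\br\cdot\bu}\,v_r(\bp/2+\br,\bp/2-\br).
\end{align}
Parseval's identity gives $\int d^2b\,\langle N\rangle=n$. The model therefore reproduces Eq.\,(\ref{single}) for any $R$.

\section{Analytical results and discussion}

We start from collinear initial gluons, for which the negative finding of Ref.\,\cite{BR} can be extended to all orders in $\alpha_s\Delta y$.

\medskip
\noindent{\bf Result 1.} \emph{Let the initial gluons be collinear, and let the exchanged gluon in Eq.\,(\ref{S}) be replaced by the leading-logarithmic BFKL Green function \cite{BFKL}. Then $S(\phi)$ is non-decreasing on $[0,\pi]$ for all $p_1$, $p_2$ and $\Delta y$.}

\medskip
\noindent\emph{Proof.} In this limit $\Phi\propto\delta^2(\bp-\bq)$. Thus $S$ is a non-negative, $\phi$-independent multiple of the Green function $\mathcal G(\bp_1,-\bp_2;\Delta y)$. Regulate the BFKL equation with a gluon mass $\mu$ and iterate it. The virtual corrections give positive isotropic factors. Each real emission gives the kernel
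$$(q^2+q'^2+\mu^2-2qq'\cos\theta)^{-1},$$
which is even in $\theta$ and decreasing on $[0,\pi]$. Convolution on the circle preserves this property. Indeed, if $f$ and $g$ both have it, then for $0\le\alpha\le\pi$
\begin{equation}
(f*g)'(\alpha)=\int_0^\pi d\theta\,f'(\theta)\,[g(\alpha-\theta)-g(\alpha+\theta)]\le0,
\end{equation}
because $\cos(\alpha-\theta)\ge\cos(\alpha+\theta)$. Integrating over the intermediate rapidities and moduli, summing the series and letting $\mu\to0$ all preserve monotonicity. Finally, the angle between $\bp_1$ and $-\bp_2$ is $\pi-\phi$. $\square$

\medskip
Off-shell gluons change this conclusion through the $\sin^2\psi$ term of Eq.\,(\ref{H}). Consider the bin $p_1,p_2<P$, as in Ref.\,\cite{BR}, and let $S_P(\phi)$ be the integral of $S$ over it with the measure $p_1dp_1\,p_2dp_2$. Put $U(\bp,\bq)=F(|\bp-\bq|)H_0(\bp-\bq,\bq)$. By symmetry, $\nabla_{\bp}U|_{\bp=0}=u(q)\,\bq/q$ for some function $u$. Define
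\begin{equation}
\mathcal A=F_A(0)F_B(0)\,h(0,0)^2,\qquad \beta=\tfrac12\int d^2q\,u_A(q)u_B(q).
\end{equation}

\noindent{\bf Result 2.} \emph{Suppose that the UGDs have three continuous derivatives in $\bk$, all bounded by ${\rm const}/(1+k^2)$. For any $M$, as $P\to0$,
\begin{equation}\label{SP}
S_P(\phi)-S_P(0)=\kappa P^6\Lambda(\phi)+\mathcal O(P^7|\ln P|),\qquad
\Lambda''(0)=\frac19\Big(\beta-\frac{\pi}{8}\,\bar g\,\mathcal A\Big),
\end{equation}
where $\Lambda$ is even and $\bar g=94+8\ln2-10\pi^2\simeq0.849$. Hence SPS has a ridge for all small $P$ if $\pi\bar g\mathcal A>8\beta$. If the inequality is reversed, the leading term has a local minimum at $\phi=0$.}

\medskip
\noindent\emph{Proof.} Write $\Phi=U+Ys$, with $Y=Fh$ and $s=\sin^2\psi$. For $p\le P$ we have $s\le\min(1,4P^2/q^2)$. Equation (\ref{S}) then contains three kinds of terms.

In the $UU$ term we expand in $\bp_1$ and $\bp_2$. Through second order, the only $\phi$-dependent piece is $-\beta p_1p_2\cos\phi$.

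In the mixed terms we replace $U(\bp,\bq)$ by the isotropic function $U(0,\bq)$, which makes them independent of $\phi$. The error is at most a constant times
$$P\int d^2q\,\frac{\min(1,4P^2/q^2)}{1+q^2}=\mathcal O(P^3|\ln P|).$$

In the last term we replace $Y_AY_B$ by $\mathcal A$. The error is at most a constant times $\int d^2q\,(P+q)\min(1,16P^4/q^4)=\mathcal O(P^3)$.

Up to these errors and to isotropic terms,
\begin{equation}
S/\kappa=\mathcal A\,I-\beta p_1p_2\cos\phi,\qquad I=\int d^2q\,s(\bp_1,\bq)\,s(\bp_2,-\bq).
\end{equation}

To evaluate $I$, let $\theta$ be the angle between $\bp$ and $\bq$, and put $r=q/p$. Then
$$s=\frac{\sin^2\theta}{1+r^2-2r\cos\theta}=\sum_ns_{|n|}(r)\,e^{in\theta}.$$
For $r<1$ the Poisson kernel gives
\begin{equation}
s_0=\tfrac12,\qquad s_1=\tfrac14r,\qquad s_n=-\tfrac14r^{n-2}(1-r^2)\quad(n\ge2).
\end{equation}
For $r>1$ we have $s_n(r)=r^{-2}s_n(1/r)$. Take $p_2=tp_1$ with $t\le1$. Then
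$$I=2\pi p_1^2\sum_n(-1)^nc_{|n|}e^{in\phi},\qquad c_n=\int_0^\infty q\,dq\,s_n(q)s_n(q/t).$$
Set $\ell=-2\ln t$ and $L=(1+t^2)\ell-2(1-t^2)$. Splitting the integral at $q=t$ and $q=1$ gives
\begin{equation}
c_1=\frac{t^3(1+\ell)}{32},\qquad
c_n=\frac{t^n}{32}\Big[\frac{2}{n(n-1)}-\frac{2t^2}{n(n+1)}+L\Big]\quad(n\ge2).
\end{equation}
The series sum to logarithms and rational functions of $-te^{\pm i\phi}$, which are regular near $\phi=0$ for all $t\le1$. Differentiating twice, we obtain $I''(0)=-\frac\pi8p_1p_2\,g(t)$, with
\begin{equation}
g(t)=4\ln(1+t)-t^2(2+\ell)+L-L\,\frac{1-t}{(1+t)^3}.
\end{equation}
The bin integration gives Eq.\,(\ref{SP}) with $\bar g=3\int_0^1t^2g(t)\,dt$. The four terms of $g$ contribute to $\bar g/3$, in order,
$$\tfrac83\ln2-\tfrac{10}{9},\qquad -\tfrac{12}{25},\qquad \tfrac{8}{225},\qquad \tfrac{296}{9}-\tfrac{10}{3}\pi^2 .$$
Their sum gives the stated value. $\square$

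\medskip
For $p_1=p_2=p$ we have $c_0=1/4$, and the series sums to
\begin{equation}
I=\frac{\pi p^2}{8}\,(6-2Z+Z\ln Z),\qquad Z=2(1+\cos\phi).
\end{equation}
This shape does not depend on the UGD or on the quark mass. It has a minimum at $Z=e$, or $\phi\simeq69^\circ$, and a near-side maximum $8\%$ above that minimum. For the $^1S_0^{[8]}$ channel alone, $H_0=0$ and $\beta=0$. That channel therefore has a ridge for \emph{every} such pair of UGDs with $F_A(0)F_B(0)\neq0$.

UGDs that vanish at $k=0$ are not covered by this criterion. A standard example is the form of Ref.\,\cite{GBW},
\begin{equation}\label{gbw}
F_A=F_B=\frac{G\,k^2}{\pi Q^4}\,e^{-k^2/Q^2},\qquad G=xg ,
\end{equation}
for which we can work at finite transverse momentum.

\medskip
\noindent{\bf Result 3.} \emph{Take Eq.\,(\ref{gbw}), the heavy-quark limit and $p_1=p_2=p$, and put $w=p^2/Q^2$. Then
\begin{align}
S''(0)&=\frac{\kappa G^2}{2\pi Q^2}\,e^{-2w}\,w\,\mathcal P(w),\label{curv}\\
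\mathcal P(w)&=\big(H_0^2+\tfrac32H_0h+\tfrac58h^2\big)w^2-\big(H_0^2+H_0h+\tfrac12h^2\big)w+\tfrac12H_0^2 .\nonumber
\end{align}
The curvature is negative for some $p$ if and only if $h>H_0$. For direct production this means $O_S>8O_P$.}

\medskip
\noindent\emph{Proof.} Set $Q=1$ and $a=2pq$. Then
$$\Phi=\frac G\pi\,e^{-w-q^2+a\cos\theta}\,\big[H_0(w+q^2-a\cos\theta)+hw\sin^2\theta\big].$$
Its $\theta$ derivative is the same prefactor times $\sin\theta\,(X_+-X_-)$, where
\begin{equation}
X_+=2w(2q^2H_0+h)\cos\theta,\qquad X_-=a\,[H_0(w+q^2-1)+hw\sin^2\theta].
\end{equation}
The second factor in Eq.\,(\ref{S}) follows from $a\to-a$. One integration by parts in $\theta$ gives
$$S''(0)=\frac{\kappa G^2e^{-2w}}{2\pi}\,\big\langle\sin^2\theta\,(X_-^2-X_+^2)\big\rangle .$$
The average is taken with the weight $e^{-2q^2}$, so that $\langle q^{2j}\rangle=j!/2^j$. We find
\begin{align}
\langle\sin^2\theta\,X_+^2\rangle&=w^2\big(H_0^2+H_0h+\tfrac12h^2\big),\nonumber\\
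\langle\sin^2\theta\,X_-^2\rangle&=\tfrac12wH_0^2+w^3\big(H_0^2+\tfrac32H_0h+\tfrac58h^2\big),\nonumber
\end{align}
which proves Eq.\,(\ref{curv}). The quadratic coefficient of $\mathcal P$ is positive and its linear coefficient is negative. Its discriminant factorizes as $\frac14(h^2-H_0^2)(h+2H_0)^2$. Since $H\ge0$ implies $h\ge-H_0$, the claim follows. $\square$

\medskip
Ref.\,\cite{BR} quotes no $^1S_0^{[8]}$ matrix element, and $O_S=0$ gives $h<0$. Result 3 is thus consistent with the absence of a ridge there. The central values of the fit in Ref.\,\cite{HJK2} also give $h<0$.

By contrast, take the LDMEs of Ref.\,\cite{HKNS}, with ${\rm Br}(\psi'\to J/\psi X)=0.61$, $b_0=0.014$ and $b_2=0.19$. They give $h\simeq4.5H_0$, and hence a ridge for $0.19<p/Q<0.85$. The sign of the SPS curvature therefore separates $O_S$ from $O_P$, which the single-inclusive fit used there could not do.

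We now turn to DPS, where no such condition on the LDMEs arises. Let $n_d(\bb)$ be the part of $\langle N\rangle$ that comes from the $^1S_0^{[8]}$ and $^3P_J^{[8]}$ channels. Put $n_d=\int d^2b\,n_d(\bb)$, and define their effective cross-section by
$$\sigma_{\rm eff}=n_d^2\Big/\int d^2b\,n_d(\bb)^2 .$$
Let $\nu$ be the number of linearly independent functions $v_r$ in these channels. In general $\nu\le10$, and $\nu=1$ for $^1S_0^{[8]}$ alone. In the heavy-quark limit $\nu\le4$, because the amplitudes are then constant bilinear forms in $\bk/k$ and $\bq/q$.

\medskip
\noindent{\bf Result 4.} \emph{The following hold for any $M$, any UGDs and any non-negative LDMEs.}

\emph{(a) Integrate both mesons over the same bounded $p_T$ bin, with a non-zero yield. Then, for any $R$,}
\begin{equation}
D(0)=D(\pi)>D(\phi)\qquad(0<\phi<\pi).
\end{equation}

\emph{(b) For production through octet states, with $p_1=p_2=p$ and $z=R^2p^2$,}
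\begin{equation}\label{bound}
D(0)-D(\phi)\ \ge\ \frac{2}{15\nu}\,\frac{n_d^2}{\sigma_{\rm eff}}\;e^{-z}\big[\cosh z-\cosh(z\cos\phi)\big].
\end{equation}

\emph{(c) Include all channels, and let $R\to\infty$ at fixed $p_1=p_2=p>0$ and fixed $\vartheta=Rp\phi$. Then
\begin{equation}\label{largeR}
8\pi R^2D\ \to\ n^2+e^{-\vartheta^2/2}\sum_j\frac1{N_j}\sum_{r,r'\in j}\Big(\int d^2k\,v_rv_{r'}\Big)^2 ,
\end{equation}
where $j$ labels the color tensors $d,f,\delta$, and $N_j=8,8,1$.}

\medskip
\noindent\emph{Proof of (a).} We have $\xi(-\bk)=\xi(\bk)^*$, and $v_r$ is real and invariant under a rotation by $\pi$. Hence $A(-\bp)=A(\bp)^*$, and $N(-\bp)=N(\bp)$ for every source configuration. Let $\mathcal N(\phi)$ be $N$ integrated over the bin along the ray at angle $\phi$. After the $\bb$ integration the ensemble is rotation invariant, so
\begin{equation}\label{var}
D(0)-D(\phi)=\frac12\int d^2b\,\big\langle[\mathcal N(0)-\mathcal N(\phi)]^2\big\rangle .
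\end{equation}
These two steps are the argument of Ref.\,\cite{KL}. It remains to show that the right-hand side does not vanish.

The difference $\mathcal N(0)-\mathcal N(\phi)$ is a quadratic form in $\eta_A$ and also in $\eta_B$. Normal ordering splits it into four mutually orthogonal pieces, of degree 0 or 2 in each noise. The $(2,2)$ piece has variance $4\|{\rm Sym}\,\sigma\|^2$. Here $\sigma$ is the kernel of the form, and Sym symmetrizes it separately in the two $A$ arguments and the two $B$ arguments. This variance is zero only if the form vanishes for all square-integrable $\eta_A,\eta_B$. The corresponding fields $\xi$ are dense in $L^2$, and Eq.\,(\ref{amp}) is continuous in $L^2$. It therefore suffices to find one pair $\xi_A,\xi_B\in L^2$ for which the form is not zero.

Choose non-zero $\bk$ and $\bq$ such that $\bk+\bq$ lies inside the bin on the ray at angle 0, and some $v_r(\bk,\bq)\ne0$. After a small change at fixed $\bk+\bq$, we may assume that $\bk-\bq$ is off the line at angle $\phi$. Let $\xi_A$ and $\xi_B$ be narrow positive bumps at $\pm\bk$ and $\pm\bq$, with color directions on which $C_r$ does not vanish. Then $N$ is supported near $\pm\bk\pm\bq$, and $N(\bk+\bq)>0$. Thus $\mathcal N(0)>0=\mathcal N(\phi)$. $\square$

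\medskip
\noindent\emph{Proof of (b).} We use Eq.\,(\ref{var}) at fixed $p$ and keep only its $(2,2)$ piece. Regard each $m_r$ as a vector in $L^2(d^2x\,d^2x')$, and define
$$\rho_j(\bp)=\sum_{r\in j}|m_r\rangle\langle m_r|,\qquad j=d,f .$$
The kernel of $N(\bp_1)-N(\bp_2)$ is
\begin{equation}
\sigma=\frac18\sum_{j=d,f}\Pi_j\otimes\sigma_j,\qquad \sigma_j={\rm Re}\,[\rho_j(\bp_1)-\rho_j(\bp_2)].
\end{equation}
The color projectors are $\Pi_d=\frac35d^{aec}d^{a'e'c}$ and $\Pi_f=\frac13f^{aec}f^{a'e'c}$, and they satisfy $\Tr\Pi_i\Pi_j=8\delta_{ij}$. Let $\Gamma$ exchange the two $A$ arguments. The SU(3) contractions of $dd$ with $(dd)^\Gamma$, of $dd$ with $(ff)^\Gamma$, and of $ff$ with $(ff)^\Gamma$ are $-20/3$, $-20$ and $36$. Hence $\Tr\Pi_i\Pi_j^\Gamma=8\chi_{ij}$, with
\begin{equation}
\chi=\begin{pmatrix}-3/10&-1/2\\-1/2&1/2\end{pmatrix}.
\end{equation}
Split $\sigma_j=\sigma_j^++\sigma_j^-$ into parts even and odd under $\Gamma$. Since $\sigma$ is real and symmetric,
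\begin{equation}
2\|{\rm Sym}\,\sigma\|^2=\Tr\sigma(\sigma+\sigma^\Gamma)
=\frac18\sum_\pm\sum_{i,j}(\delta_{ij}\pm\chi_{ij})\,\Tr\sigma_i^\pm\sigma_j^\pm
\ \ge\ \frac1{15}\Tr\sigma_d^2 .
\end{equation}
The last step completes the square in $\sigma_f^\pm$. This leaves the coefficient $8/15$ for the upper sign and $4/5$ for the lower sign.

Define $K(\phi)=\int d^2b\,\Tr\rho_d(\bp_1)\rho_d(\bp_2)$. Using $\rho(-\bp)=\rho(\bp)^*$, we obtain
\begin{equation}\label{KK}
D(0)-D(\phi)\ge\tfrac1{15}\,[K(0)+K(\pi)-K(\phi)-K(\pi-\phi)].
\end{equation}
In the overlap of two functions (\ref{m}), the integral over $\bx+\bx'$ is Gaussian. With $T_2(\bb)=e^{-\bb^2/4R^2}/(4\pi R^2)$, it gives
\begin{equation}\label{Theta}
K=e^{-R^2(\bp_1-\bp_2)^2/2}\,\Theta,\qquad
\Theta=\sum_{r,r'\in d}\int d^2b\,\Big|\int d^2u\,T_2(\bu+\bb)\,\omega_{r,\bp_1}(\bu)\,\omega^*_{r',\bp_2}(\bu)\Big|^2 .
\end{equation}
Now $\Theta$ is a scalar product, with a positive weight, of the functions $\sum_r\omega_{r,\bp}(\bu)\omega^*_{r,\bp}(\bu')$ at $\bp=\bp_1$ and $\bp=\bp_2$. It is also real and rotation invariant. Therefore $\Theta(\phi)=\sum_{m\ge0}\Theta_m\cos m\phi$ with all $\Theta_m\ge0$.

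The exponential in Eq.\,(\ref{Theta}) equals $e^{-z(1-\cos\phi)}$. The coefficient of $2e^{-z}\Theta_m$ in the bracket of Eq.\,(\ref{KK}) is then
\begin{equation}
\begin{cases}\cosh z-\cosh(z\cos\phi)\cos m\phi,& m\ \text{even},\\
\sinh z-\sinh(z\cos\phi)\cos m\phi,& m\ \text{odd}.\end{cases}
\end{equation}
Both are at least $\cosh z-\cosh(z\cos\phi)$; for odd $m$ this follows because $\sinh-\cosh$ is increasing. Finally, $\rho_d$ has rank at most $\nu$ and trace $n_d(\bb)$. Hence
$$\sum_m\Theta_m=\int d^2b\,\Tr\rho_d^2\ \ge\ \frac{n_d^2}{\nu\,\sigma_{\rm eff}},$$
which gives Eq.\,(\ref{bound}). $\square$

\medskip
\noindent\emph{Proof of (c).} Equation (\ref{D}) has nine Wick contractions, three for each proton. In six of them the two protons are contracted differently. Each of these is a single trace of four kernels $m_r$, now regarded as operators from $\bx'$ to $\bx$.

By Eq.\,(\ref{m}), the operator norm of $m_r$ is at most $\sup|v_r|/R^2$, and $\int d^2b\,\|m_r\|_{L^2}^2\le n$. Bounding two factors by their operator norms and two by their $L^2$ norms shows that these six terms are $\mathcal O(R^{-4})$.

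The other three are the uncorrelated term and $\sum_jK_j(\bp_1,\pm\bp_2)/N_j$, where $K_j$ is Eq.\,(\ref{Theta}) for the color tensor $j$. The term with $-\bp_2$ is exponentially small. In the remaining two we use
\begin{equation}\label{T2}
\int d^2b\,T_2(\bu+\bb)\,T_2(\bu'+\bb)=\frac{e^{-(\bu-\bu')^2/8R^2}}{8\pi R^2}.
\end{equation}
Dominated convergence and Parseval's identity then give Eq.\,(\ref{largeR}). $\square$

\medskip
The first term of Eq.\,(\ref{largeR}) is the usual flat DPS formula, with $\sigma_{\rm eff}=8\pi R^2$. The second is an HBT peak of width $1/(Rp)$ which does not depend on $\Delta y$. For $^1S_0^{[8]}$ production its relative height is exactly $1/8$. Part (b) shows that the ridge is not an artifact of large $R$. For that channel it guarantees a relative height approaching $1/15$ at large $z$, whatever the scale of the UGD.

The result is stable if the sources lose some coherence between $y_1$ and $y_2$. Suppose that the noises at the two rapidities have correlation coefficients $\varrho_A$ and $\varrho_B$. The four orthogonal pieces of Eq.\,(\ref{var}) are then multiplied by $1$, $\varrho_A^2$, $\varrho_B^2$ and $\varrho_A^2\varrho_B^2$. So (a) still holds if $\varrho_A\varrho_B\ne0$, and the bound (b) acquires the factor $\varrho_A^2\varrho_B^2$.

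It remains to check that SPS does not fill in the DPS ridge.

\medskip
\noindent{\bf Result 5.} \emph{Fix the shapes of the UGDs, the LDMEs, $M$, $R$ and the bin, and scale both UGDs by a factor $G$. Then $S+D$ has a ridge for all $G$ above a finite value. For the UGD (\ref{gbw}), in the heavy-quark limit and with any non-negative octet LDMEs (not both $O_S$ and $O_P$ zero, and $O_\chi=0$), $S+D$ has a strict local maximum at $\phi=0$ whenever}
\begin{equation}\label{suff}
G\ge10,\qquad R^2Q^2\ge3,\qquad p_1=p_2\ge2Q .
\end{equation}

\noindent\emph{Proof.} We have $D\propto G^4$ and $S\propto G^2$, and $D(0)-D(\pi/2)>0$ by Result 4(a). This proves the first statement.

For the second, a Gaussian integral in Eq.\,(\ref{single}) gives
\begin{equation}
n_d=n=\frac{G^2e^{-w/2}}{2\pi Q^2}\,\tilde n,\qquad \tilde n=\frac{w^2+8}{16}\,H_0+\frac w4\,h .
\end{equation}
At small $\phi$, Eq.\,(\ref{bound}) with $\nu\le4$ becomes
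$$D(0)-D(\phi)\ge\frac{n^2z(1-e^{-2z})}{120\,\sigma_{\rm eff}}\,\phi^2+\mathcal O(\phi^4).$$
Comparing with Eq.\,(\ref{curv}), we see that $\phi=0$ is a strict local maximum of $S+D$ if
\begin{equation}\label{crit}
G^2>\frac{1920}{\pi^2}\;\frac{\sigma_{\rm eff}}{8\pi R^2}\;\frac{e^{-w}}{1-e^{-2z}}\;\frac{\mathcal P(w)}{\tilde n^2}.
\end{equation}

For $w\ge4$ we have $\tilde n\ge w(3H_0+2h)/8$ and $\mathcal P\le w^2(8H_0^2+12H_0h+5h^2)/8$. Since $h\ge-H_0$, these imply $\mathcal P/\tilde n^2\le10$.

Next, Eq.\,(\ref{T2}) and Jensen's inequality give $\sigma_{\rm eff}\le8\pi R^2\exp(\overline{u^2}/4R^2)$, where
$$\overline{u^2}=\frac1n\sum_r\int d^2r\,|\nabla_{\br}v_r|^2 .$$
Each $v_r$ is $e^{-\br^2/Q^2}$ times a polynomial in $\br$ of degree at most two. It thus lies in the lowest three levels of the oscillator $-\nabla^2+4\br^2/Q^4$, whose eigenvalues are $4/Q^2$, $8/Q^2$ and $12/Q^2$. Hence $\overline{u^2}\le12/Q^2$, and $\sigma_{\rm eff}\le8\pi R^2e$ under the conditions (\ref{suff}).

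Finally, $z\ge12$. The right-hand side of Eq.\,(\ref{crit}) is therefore at most $19200\,e^{-3}/[\pi^2(1-e^{-24})]<97$. $\square$

\medskip
The threshold (\ref{suff}) is not extreme. For $Q^2=2$ GeV$^2$, the condition $R^2Q^2=3$ corresponds to $8\pi R^2\simeq15$ mb. A density $xg\sim10$ is typical of $x\sim10^{-3}$ at the charmonium scale. For charm the heavy-quark limit is only a rough guide, so these numbers are illustrative.

\section{Conclusion}

We have shown that the absence of a ridge reported in Ref.\,\cite{BR} is not a general property of LO NRQCD. It does hold, to all leading-logarithmic orders, for the LO gluon-exchange channels with collinear gluons. With off-shell gluons, SPS itself develops a near-side maximum at low transverse momentum when the $^1S_0^{[8]}$ channel is strong enough. DPS from Gaussian sources always has a ridge, at the same order $\alpha_s^4$. We bounded its height at finite proton size and showed that it survives in the sum with SPS at high gluon density.

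The DPS peak is concentrated at $|\bp_1\mp\bp_2|\lesssim1/R\simeq0.8$ GeV and is diluted in wide $p_T$ bins. The natural search is therefore in pairs of nearly equal $p_T$ at large $\Delta y$. DPS templates built from uncorrelated mesons \cite{ATLAS,LHCb} do not contain this peak.

Our results have definite limits. Results 4 and 5 are theorems about the Gaussian source model, not about the full proton wave function. They omit the recoil from soft-gluon and photon emission, which will broaden the peak. Results 2 and 3 involve low transverse momenta, where the $k_T$-factorization formula is itself a model. Direct $^3S_1^{[1]}$ production enters the long-range correlation only beyond order $\alpha_s^4$ and is not included. The box diagrams must also be added at moderate $\Delta y$. We have made no numerical comparison with data, and we do not address the normalization deficit at CMS.

\begin{thebibliography}{99}
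\bibitem{nrqcd} G. T. Bodwin, E. Braaten and G. P. Lepage, Phys. Rev. D {\bf 51}, 1125 (1995).
\bibitem{BR} S. P. Baranov and A. H. Rezaeian, Phys. Rev. D {\bf 93}, 114011 (2016), arXiv:1511.04089.
\bibitem{HK} Z.-G. He and B. A. Kniehl, Phys. Rev. Lett. {\bf 115}, 022002 (2015).
\bibitem{HKNS} Z.-G. He, B. A. Kniehl, M. A. Nefedov and V. A. Saleev, Phys. Rev. Lett. {\bf 123}, 162002 (2019), arXiv:1906.08979.
\bibitem{LSYZ} J.-P. Lansberg, H.-S. Shao, N. Yamanaka and Y.-J. Zhang, Eur. Phys. J. C {\bf 79}, 1006 (2019).
\bibitem{HJK1} Z.-G. He, X.-B. Jin and B. A. Kniehl, Phys. Rev. D {\bf 111}, 094040 (2025).
\bibitem{HJK2} Z.-G. He, X.-B. Jin and B. A. Kniehl, arXiv:2608.03510.
\bibitem{ATLAS} ATLAS Collaboration, Eur. Phys. J. C {\bf 77}, 76 (2017).
\bibitem{LHCb} LHCb Collaboration, JHEP {\bf 03}, 088 (2024).
\bibitem{Boer} D. Boer {\it et al.}, arXiv:2609.01000.
\bibitem{DGMV} A. Dumitru, F. Gelis, L. McLerran and R. Venugopalan, arXiv:0804.3858.
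\bibitem{Bose} T. Altinoluk, N. Armesto, G. Beuf, A. Kovner and M. Lublinsky, arXiv:1503.07126.
\bibitem{KW} Y. V. Kovchegov and D. E. Wertepny, Nucl. Phys. A {\bf 906}, 50 (2013).
\bibitem{KL} A. Kovner and M. Lublinsky, Phys. Rev. D {\bf 83}, 034017 (2011).
\bibitem{KR} A. Kovner and A. H. Rezaeian, arXiv:1701.00494; arXiv:1707.06985.
\bibitem{MSW} M. Martinez, M. D. Sievert and D. E. Wertepny, arXiv:1808.04896.
\bibitem{CSS} A. Cisek, W. Sch\"afer and A. Szczurek, arXiv:1711.07366.
\bibitem{BP} D. Boer and C. Pisano, arXiv:1208.3642.
\bibitem{KVS} B. A. Kniehl, D. V. Vasin and V. A. Saleev, Phys. Rev. D {\bf 73}, 074022 (2006), hep-ph/0602179.
\bibitem{MV} L. McLerran and R. Venugopalan, Phys. Rev. D {\bf 49}, 2233 (1994).
\bibitem{GV} F. Gelis and R. Venugopalan, Phys. Rev. D {\bf 69}, 014019 (2004).
\bibitem{GLV} F. Gelis, T. Lappi and R. Venugopalan, arXiv:0807.1306.
\bibitem{BFKL} E. A. Kuraev, L. N. Lipatov and V. S. Fadin, Sov. Phys. JETP {\bf 44}, 443 (1976); I. I. Balitsky and L. N. Lipatov, Sov. J. Nucl. Phys. {\bf 28}, 822 (1978).
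\bibitem{GBW} K. Golec-Biernat and M. W\"usthoff, Phys. Rev. D {\bf 60}, 114023 (1999).
\end{thebibliography}

\end{document}
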